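\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage{latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\dal}{\Box}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\nm}[1]{\bigl\|\, #1 \,\bigr\|}

\DeclareMathOperator{\realpart}{Re}

\title[A short proof of the asymptotics for cubic wave equations]
{A short proof of global existence and asymptotics for cubic semilinear
wave equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katayama, Murotani and Sunagawa proved small data global existence and a
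uniform asymptotic formula for cubic semilinear wave equations in two space
dimensions under the Agemi condition. We give a short proof of their theorem.
All the vector field bounds come from one weighted space-time $L^2$ estimate,
combined with the Sobolev and Moser inequalities on a cube. The proof needs no
$L^1$--$L^\infty$ estimate, no profile equations for derivatives of higher
order, and no hierarchy of growth rates.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the small data Cauchy problem
\begin{align}
& \dal u=F(\pa u), && (t,x)\in(0,\infty)\times\R^2, \label{Eq}\\
& u(0,x)=\eps f(x),\ \pa_t u(0,x)=\eps g(x), && x\in\R^2. \label{Data}
\end{align}
Here $\dal=\pa_t^2-\pa_1^2-\pa_2^2$ and $\pa=(\pa_0,\pa_1,\pa_2)$, with
$\pa_0=\pa_t$ and $\pa_j=\pa/\pa x_j$. The functions $f$ and $g$ are smooth
and compactly supported, $\eps>0$ is small, and $F$ is cubic.

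Free waves in the plane decay like $t^{-1/2}$, so a cubic term acts as a
perturbation with a coefficient of the non-integrable size $t^{-1}$. Its effect
depends on the values of $F$ at the null vectors $\hat\omega=(-1,\omega)$,
$\omega\in\Sph^1$. Small solutions may blow up, but they are global if
$F(\hat\omega)\equiv0$ (Godin~\cite{God93}). For real solutions,
Hoshiga~\cite{Hos08} and Kubo~\cite{Kub07} confirmed Agemi's conjecture that
$F(\hat\omega)\ge0$ is enough. Katayama--Murotani--Sunagawa~\cite{KMuS} then
treated complex solutions and found the asymptotic form of $\pa u$ with a
remainder estimate valid in the whole plane. One consequence is that the energy
of small solutions to $\dal u=-|\pa_tu|^2\pa_tu$ tends to zero.

The proof in \cite{KMuS} has four parts. The energies of the vector field
derivatives $\Gamma^Iu$ are bounded by induction on $|I|$, with a different
growth rate at each order. H\"ormander's $L^1$--$L^\infty$ estimate
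\cite{Hoe88} turns these bounds into pointwise ones. To recover the loss, a
profile equation along light rays is derived for each $\Gamma^Iu$ of low order,
and a second induction is carried out. Finally, the profile of $u$ itself is
analyzed through an auxiliary system for its amplitude and phase.
Katayama--Matsumura--Sunagawa~\cite{KMatsS} extended the global existence and
the energy decay to systems. They avoid the fourth part, and with it the
asymptotic formula, but keep the scheme of the first three. Their bounds are in
turn the starting point of \cite{NS}. See also \cite{KMatoS}, \cite{Kat17} and
\cite{NST} for related developments.

Our aim is to prove the full theorem of \cite{KMuS} by a shorter route. We show
that if $t|\pa u|^2$ stays below a fixed small constant, then one application
of a weighted $L^2$ estimate gives
\begin{equation}\label{Idea}
|\Gamma^Iu|\le C\eps t^{\mu-(1/2)},\qquad |I|\le2,
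\end{equation}
where $\mu>0$ is small. This step does not use the sign of $F(\hat\omega)$, and
it replaces the two inductions, the $L^1$--$L^\infty$ estimate and all the
profile equations of positive order. Given \eqref{Idea}, the profile equation
for $u$ improves the bound for $t|\pa u|^2$, and a contraction argument yields
the asymptotics. The only results from the theory of partial differential
equations that we quote are local existence and the classical Sobolev and Moser
inequalities.

The individual tools have a history, and what we contribute is their
combination. The vector fields are Klainerman's \cite{Kla85}. The reduction
along light rays goes back to John~\cite{Joh87} and H\"ormander (see
\cite{Hoe97}), and we use the sign condition on these rays as in \cite{Kub07}
and \cite{KMuS}. Our $L^2$ estimate is a weighted form of the dilation identity
of Morawetz~\cite{Mor61}. Estimates weighted by powers of $t^2-|x|^2$ are due
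to Georgiev--Lindblad--Sogge~\cite{GLS} and Tataru~\cite{Tat01}, and multiplier
proofs of related $L^2$ estimates appear in \cite{LZ} and \cite{Lai}. In two
space dimensions, Lai--Yin--Zhou~\cite{LYZ} obtained a nonnegative energy from
a modified scaling multiplier and applied it to quasilinear equations. Reading
vector field norms as ordinary Sobolev norms in logarithmic coordinates is
familiar from the theory of b-Sobolev spaces (see Hintz--Vasy~\cite{HV}); for
Gagliardo--Nirenberg inequalities with vector fields, see also
Abbrescia--Wong~\cite{AW}.

\section{The main result and its application}

\subsection{Global existence and pointwise asymptotics}
From now on $u$ is complex-valued, and
\begin{equation}\label{Cubic}
F(v)=\sum_{a,b,c=0}^2 p_{abc}\,v_av_b\overline{v_c},
\qquad v=(v_0,v_1,v_2)\in\C^3,
\end{equation}
with $p_{abc}\in\C$. We write $\jb{\sigma}=(1+\sigma^2)^{1/2}$, $x=r\omega$
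with $r=|x|$ and $\omega\in\Sph^1$, and $\hat\omega=(-1,\omega)$. At $x=0$ any
$\omega$ may be taken.

\begin{thm}[{\cite[Theorem 2.1]{KMuS}}]\label{Main}
Let $F$ be of the form \eqref{Cubic} and satisfy
\begin{equation}\label{Agemi}
\realpart F(\hat\omega)\ge0,\qquad\omega\in\Sph^1.
\end{equation}
Let $0<\mu<1/10$ and $f,g\in C_0^\infty(\R^2;\C)$. There are $\eps_0>0$ and
$C>0$ such that the following holds for $0<\eps\le\eps_0$. The problem
\eqref{Eq}--\eqref{Data} has a unique solution
$u\in C^\infty([0,\infty)\times\R^2;\C)$, and there is a function $P_0$ on
$\R\times\Sph^1$ with
\begin{equation}\label{Concl1}
|P_0(\sigma,\omega)|\le C\eps\jb{\sigma}^{\mu-1}
\end{equation}
such that
\begin{equation}\label{Concl2}
\bigl|\pa u(t,x)-\hat\omega\,t^{-1/2}P(\log t,r-t,\omega)\bigr|
\le C\eps\,t^{4\mu-(3/2)}\jb{t-r}^{-3\mu}
\end{equation}
for all $(t,x)\in[1,\infty)\times\R^2$. Here $P=P(\tau,\sigma,\omega)$ is
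determined for $\tau\ge0$ by
\begin{equation}\label{Limit}
\pa_\tau P=-\frac{F(\hat\omega)}{2}|P|^2P,\qquad
P(0,\sigma,\omega)=P_0(\sigma,\omega).
\end{equation}
\end{thm}

Sections~\ref{SecPre} and \ref{SecL2} supply the two lemmas behind
\eqref{Idea}. Sections~\ref{SecRed} and \ref{SecODE} treat the profile
equation, and the proof is completed in Section~\ref{SecProof}.

\subsection{The dissipative case: Decay of the energy}
For completeness we include the main application given in \cite{KMuS}. It is
deduced from the theorem in Section~\ref{SecCor}.

\begin{cor}[{\cite[Corollary 2.2]{KMuS}}]\label{Decay}
If in addition $\realpart F(\hat\omega)>0$ for all $\omega\in\Sph^1$, then
the solution in Theorem~\ref{Main} satisfies
$$
\int_{\R^2}|\pa u(t,x)|^2dx\le
C\eps^{\frac1{1-\mu}}(\log t)^{-\frac{1-2\mu}{2-2\mu}},\qquad t\ge2.
$$
\end{cor}

\section{Preliminaries}\label{SecPre}

We always take $\eps\le1$. Constants denoted by $C$ may depend on $F$, $f$, $g$
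and $\mu$, but not on $\eps$ or on the time $T$ below. We write $a\simeq b$ for
$C^{-1}b\le a\le Cb$.

Choose $R>0$ such that $f=g=0$ for $r\ge R$. We translate the time variable so
that \emph{the data are given at $t=t_0:=R+1$}. The translation will be undone
at the end of Section~\ref{SecProof}. The standard local theory (see
\cite[Chapter I]{Sog08} or \cite[Section 6.4]{Hoe97}) gives a unique maximal
smooth solution $u$ on $[t_0,T^*)\times\R^2$, with the following properties:
\begin{itemize}
\item $u=0$ for $r\ge t-1$;
\item if $T^*<\infty$, then $\pa u$ is unbounded on $[t_0,T^*)\times\R^2$;
\item for small $\eps$, we have $T^*>3t_0$, and $|\pa u|\le C\eps$ for
$t_0\le t\le3t_0$.
\end{itemize}

For $3t_0\le T<\infty$, let $X_T$ be the space of smooth functions on
$[t_0,T]\times\R^2$ which vanish for $r\ge t-1$. We set
$$
\rho=t^2-r^2,\qquad \cone_T=\{(t,x);\ t_0\le t\le T,\ r<t\},
$$
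and work with the space-time norm
$$
\|\phi\|=\Bigl(\iint_{\cone_T}|\phi|^2\rho^{-1-\mu}\,dx\,dt\Bigr)^{1/2}.
$$
Functions in $X_T$ are supported in $\{\rho\ge1\}$, so all the norms that occur
below are finite.

Let $\Gamma^I$ denote a product, in any order, of $|I|$ of the vector fields
$$
S=t\pa_t+x\cdot\nabla,\qquad L_j=t\pa_j+x_j\pa_t\quad(j=1,2),\qquad
\Omega=x_1\pa_2-x_2\pa_1,
$$
and put $L=(L_1,L_2)$ and $|\phi|_k=\sum_{|I|\le k}|\Gamma^I\phi|$. For each of
these fields $\Gamma$, the commutator $[\dal,\Gamma]$ is $0$ or $2\dal$, and
$[\pa_a,\Gamma]$ is a constant linear combination of the $\pa_b$. Hence
\begin{equation}\label{Comm}
\sum_{|I|\le4}|\dal\Gamma^I\phi|\le C|\dal\phi|_4,\qquad
|\pa\phi|_4\le C\sum_{|I|\le4}|\pa\Gamma^I\phi|.
\end{equation}
The identities $\rho\,\pa_t=tS-x\cdot L$ and
$t(\pa_j+\omega_j\pa_t)=L_j+\omega_j(t-r)\pa_t$ give the well-known bound
(cf.~Lindblad~\cite{Lin90})
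\begin{equation}\label{Good}
(t-r)|\pa\phi|+t\,|\pa\phi+\hat\omega\,\pa_t\phi|\le C|\phi|_1,\qquad r<t.
\end{equation}

On a unit cube $Q\subset\R^3$ we have the inequalities of Sobolev and Moser:
\begin{gather}
\|\phi\|_{C^2(Q)}\le C\|\phi\|_{H^4(Q)},\label{Sobolev}\\
\|\phi\psi\|_{H^4(Q)}\le C\bigl(\|\phi\|_{L^\infty(Q)}\|\psi\|_{H^4(Q)}
+\|\psi\|_{L^\infty(Q)}\|\phi\|_{H^4(Q)}\bigr).\label{Moser}
\end{gather}
For their versions on $\R^3$ see \cite{Mos66} and \cite[Section 6.4]{Hoe97}.
They pass to $Q$ by the usual extension through higher order reflections, which
is bounded in both $H^4$ and $L^\infty$. A change of variables transfers them
to the cone.

\begin{lem}\label{LemCube}
For $\phi\in X_T$ and $v\in(X_T)^3$ we have
\begin{gather}
|\phi(t,x)|_2\le Ct^{\mu-(1/2)}\nm{|\phi|_4},\qquad(t,x)\in\cone_T,
\label{ConeSob}\\
\nm{\rho\,|F(v)|_4}\le C\Bigl(\sup_{\cone_T}t|v|^2\Bigr)\nm{(t-r)|v|_4}.
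\label{ConeMos}
\end{gather}
\end{lem}

\begin{proof}
The reflection $x_1\mapsto-x_1$ preserves each of the four vector fields up to
sign. It therefore suffices to estimate the left-hand sides over
$\cone_T\cap\{x_1\ge0\}$. Define
$$
z_1=\log t,\qquad z_2=\frac{x_2}{t+x_1},\qquad
z_3=\log\frac{\rho}{(t+x_1)^2}.
$$
(The last two variables come from the half-plane model of the hyperboloid
$\rho=1$.) Put $h=z_2^2+e^{z_3}=(t-x_1)/(t+x_1)$ and $y=x/t$. The map
$(t,x)\mapsto z$ is a diffeomorphism of $\{r<t\}$ onto $\R^3$, with inverse
$$
t=e^{z_1},\qquad y_1=\frac{1-h}{1+h},\qquad y_2=\frac{2z_2}{1+h},
$$
and $dx\,dt=\frac12(t+x_1)\rho\,dz$. Since $x_1\ge0$ means $h\le1$, the box
$$
\Pi=[\log t_0,\log T]\times[-1,1]\times(-\infty,0]
$$
corresponds to a subset of $\cone_T$ containing $\cone_T\cap\{x_1\ge0\}$. On
$\Pi$ we have $h\le2$, so that $t+x_1\simeq t$ and
\begin{equation}\label{Weights}
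\rho\simeq e^{2z_1+z_3},\qquad
\rho^{-1-\mu}dx\,dt\simeq t\rho^{-\mu}dz.
\end{equation}

Applying the vector fields to $z_1$, $z_2$ and $z_3$, we find
\begin{align*}
S&=\pa_{z_1},\\
L_2+\Omega&=y_2\pa_{z_1}+\pa_{z_2},\\
L_1&=y_1\pa_{z_1}-z_2\pa_{z_2}-2\pa_{z_3},\\
L_2-\Omega&=y_2\pa_{z_1}+(e^{z_3}-z_2^2)\pa_{z_2}-4z_2\pa_{z_3}.
\end{align*}
The coefficients and all their $z$-derivatives are bounded on $\Pi$, uniformly
in $T$. The first three equations form a triangular system with constant
diagonal, so they can be solved for the $\pa_{z_j}$ with coefficients of the
same kind. Consequently
\begin{equation}\label{Equiv}
|\phi|_k\simeq\sum_{|\beta|\le k}|\pa_z^\beta\phi|
\quad\text{on }\Pi,\qquad k\le4.
\end{equation}

Because $T\ge3t_0$, we can cover $\Pi$ by closed unit cubes $Q\subset\Pi$ so
that almost every point lies in at most two of them. On each $Q$, the functions
$t$ and $\rho$ are comparable to their values $t_Q$ and $\rho_Q$ at the center.
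By \eqref{Sobolev}, \eqref{Weights} and \eqref{Equiv},
$$
\sup_Q|\phi|_2^2\le C\int_Q|\phi|_4^2\,dz
\le Ct_Q^{-1}\rho_Q^{\mu}\nm{|\phi|_4}^2.
$$
As $\rho\le t^2$, this gives \eqref{ConeSob}. Next let
$M=\sup_{\cone_T}t|v|^2$. Using \eqref{Moser} twice, we get
$$
\int_Q|F(v)|_4^2\,dz\le C\sup_Q|v|^4\int_Q|v|_4^2\,dz
\le CM^2t_Q^{-2}\int_Q|v|_4^2\,dz.
$$
Multiply by $t_Q\rho_Q^{2-\mu}$ and sum over $Q$. In view of \eqref{Weights}
and $\rho/t\le2(t-r)$, the result is \eqref{ConeMos}.
\end{proof}

\section{A weighted space-time estimate}\label{SecL2}

The weights in the following linear estimate match those in \eqref{ConeMos}.

\begin{lem}\label{LemL2}
Let $\phi\in X_T$, and put
$D=\|\phi(t_0)\|_{L^2(\R^2)}+\|\pa\phi(t_0)\|_{L^2(\R^2)}$. Then
\begin{equation}\label{L2}
\|\phi\|+\|(t-r)\pa\phi\|\le C\bigl(D+\|\rho\,\dal\phi\|\bigr).
\end{equation}
\end{lem}

\begin{proof}
We may suppose that $\phi$ is real. For $\psi=t^{1/2}\phi$ we have
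$$
t^{1/2}\dal\phi=\dal\psi-t^{-1}\pa_t\psi+\tfrac34t^{-2}\psi.
$$
We multiply this by $2t^{-1}S\psi$. To write the product as a divergence, put
$\ell=|\nabla\psi|^2-(\pa_t\psi)^2+\frac34t^{-2}\psi^2$ and
$$
J_0=2t^{-1}(S\psi)\pa_t\psi+\ell,\qquad
J_j=-2t^{-1}(S\psi)\pa_j\psi+t^{-1}x_j\ell\quad(j=1,2).
$$
Using $\pa_aS=(S+1)\pa_a$ and the general identity
\begin{equation}\label{Div}
\pa_t(tw)+\nabla\cdot(xw)=(S+3)w
\end{equation}
with $w=t^{-1}\ell$, we obtain
\begin{align*}
\sum_{a=0}^2\pa_aJ_a
&=\frac2t(S\psi)\Bigl(\dal\psi-\frac{\pa_t\psi}{t}\Bigr)
+\frac1t(S+2)\bigl((\pa_t\psi)^2-|\nabla\psi|^2+\ell\bigr)\\
&=2t^{-1/2}(S\psi)\dal\phi,
\end{align*}
because $(S+2)(t^{-2}\psi^2)=2t^{-2}\psi S\psi$. Moreover
$tJ_0-x_1J_1-x_2J_2=t^{-1}G$, where $G=2(S\psi)^2+\rho\ell$. Therefore
\begin{equation}\label{Identity}
\sum_{a=0}^2\pa_a(\rho^{-\mu}J_a)+2\mu\,t^{-1}\rho^{-1-\mu}G
=2t^{-1/2}\rho^{-\mu}(S\psi)\dal\phi.
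\end{equation}

We check the signs for $r<t$. First,
$$
J_0=|\pa\psi|^2+2(\pa_t\psi)\frac xt\cdot\nabla\psi+\frac{3\psi^2}{4t^2}\ge0.
$$
Second, with $\pa_\pm=\pa_t\pm\pa_r$ we have $2S=(t+r)\pa_++(t-r)\pa_-$, and so
$$
G=\frac{(t+r)^2}2(\pa_+\psi)^2+\frac{(t-r)^2}2(\pa_-\psi)^2
+\rho\Bigl(\frac{(\Omega\psi)^2}{r^2}+\frac{3\psi^2}{4t^2}\Bigr).
$$
This shows that $G\ge(S\psi)^2$ and $G\ge(t-r)^2|\pa\psi|^2$.

Let $A=\|t^{-1/2}G^{1/2}\|$. We integrate \eqref{Identity} over $\cone_T$, drop
the nonnegative term at $t=T$, and use the Schwarz inequality to get
$$
2\mu A^2\le CD^2+2A\|\rho\,\dal\phi\|.
$$
Thus $A\le C(D+\|\rho\,\dal\phi\|)$. In the same way, by \eqref{Div}, the
identity
$$
(S+3)(\rho^{-1-\mu}\phi^2)+2\mu\rho^{-1-\mu}\phi^2
=2t^{-1/2}\rho^{-1-\mu}\phi\,S\psi
$$
gives $2\mu\|\phi\|^2\le CD^2+2A\|\phi\|$, so that $\|\phi\|\le C(D+A)$. Since
$(t-r)|\pa\phi|\le t^{-1/2}G^{1/2}+|\phi|$, we arrive at \eqref{L2}.
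\end{proof}

\section{Reduction to a simplified equation}\label{SecRed}

Let $u\in X_T$ solve $\dal u=F(\pa u)$. We take
$$
U=-t^{1/2}\pa_tu
$$
as its profile. By \eqref{Good}, it determines the leading part of $\pa u$:
\begin{equation}\label{Lead}
|\pa u-\hat\omega\,t^{-1/2}U|\le Ct^{-1}|u|_1\quad\text{in }\cone_T.
\end{equation}

\begin{lem}\label{LemRed}
If $t|\pa u|^2\le1$ in $\cone_T$, then at the points of $\cone_T$ with
$r\ge t/2$ we have
\begin{equation}\label{Profile}
\Bigl|\pa_+U+\frac{F(\hat\omega)}{2t}|U|^2U\Bigr|\le Ct^{-3/2}|u|_2.
\end{equation}
\end{lem}

\begin{proof}
From $\dal=\pa_+(2\pa_t-\pa_+)-r^{-1}(\pa_+-\pa_t)-r^{-2}\Omega^2$ we get
$$
\dal u+2t^{-1/2}\pa_+U
=-\pa_+^2u-\frac1r\pa_+u+\frac{t-r}{tr}\pa_tu-\frac1{r^2}\Omega^2u.
$$
Each term on the right is bounded by $Ct^{-2}|u|_2$. This follows from
$r\simeq t$, \eqref{Good}, $\pa_+=(t+r)^{-1}(S+\omega\cdot L)$ and
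$\pa_+\omega=0$. On the other hand, \eqref{Cubic} gives
$F(\hat\omega\,t^{-1/2}U)=t^{-3/2}F(\hat\omega)|U|^2U$, and hence, by
\eqref{Lead},
$$
\bigl|F(\pa u)-t^{-3/2}F(\hat\omega)|U|^2U\bigr|
\le C|\pa u|^2\,t^{-1}|u|_1\le Ct^{-2}|u|_1.
$$
Since $\dal u=F(\pa u)$, these two bounds imply \eqref{Profile}.
\end{proof}

\section{A lemma for ordinary differential equations}\label{SecODE}

The next lemma takes the place of \cite[Lemma 5.1]{KMuS}. Part (i) is proved as
there. For part (ii) we use the classical device of integrating the equation
for the error from infinity.

\begin{lem}\label{LemODE}
Let $K\in\C$ with $\realpart K\ge0$, and let $B>0$ and $t_1\ge1$. Suppose that
$V$ is a $C^1$ function on $[t_1,T]$ or on $[t_1,\infty)$ such that
$$
V'=-\frac K{2t}|V|^2V+H,\qquad |H(t)|\le Bt^{\mu-2},\qquad
|V(t_1)|\le Bt_1^{\mu-1}.
$$
\begin{enumerate}
\item[(i)] We have $|V(t)|\le3Bt_1^{\mu-1}$ on the whole interval.
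\item[(ii)] If the interval is $[t_1,\infty)$ and $|K|B^2\le1/300$, then the
equation $p'=-\frac K2|p|^2p$ has a solution on $[0,\infty)$ such that
$$
|p(\tau)|\le10Bt_1^{\mu-1},\qquad
|V(t)-p(\log t)|\le4Bt^{\mu-1}
$$
for all $\tau\ge0$ and $t\ge t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\int_t^\infty s^{\mu-2}ds\le2t^{\mu-1}$. The sign of $\realpart K$
gives $(|V|^2)'\le2|H||V|$. Hence $|V(t)|\le|V(t_1)|+\int_{t_1}^t|H|\,ds$,
which proves (i).

For (ii), put $N(\zeta)=|\zeta|^2\zeta$ and
$\|w\|_*=\sup_{t\ge t_1}t^{1-\mu}|w(t)|$. On the ball of continuous functions
with $\|w\|_*\le4B$, define
$$
\Phi[w](t)=\int_t^\infty
\Bigl(\frac K{2s}\bigl(N(V+w)-N(V)\bigr)+H\Bigr)ds.
$$
Here $|V|+|w|\le7B$, and $N$ has Lipschitz constant $147B^2$ on the disc
$|\zeta|\le7B$. Thus $\Phi$ has Lipschitz constant at most
$147|K|B^2\le1/2$. Since $\|\Phi[0]\|_*\le2B$, it maps the ball into itself and
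has a fixed point $w$. Differentiating $w=\Phi[w]$, we see that
$p(\tau)=(V+w)(e^\tau)$ solves $p'=-\frac K2N(p)$ for
$\tau\ge\tau_1:=\log t_1$. It satisfies the second estimate in (ii).

It remains to continue $p$ back to $\tau=0$ and to bound it. Let
$a=|p(\tau_1)|\le7Bt_1^{\mu-1}$. From $(|p|^2)'=-(\realpart K)|p|^4$ we get
$$
|p(\tau)|^2=\frac{a^2}{1+(\realpart K)a^2(\tau-\tau_1)}
$$
as long as $p$ exists. We have
$|K|a^2\tau_1\le49|K|B^2t_1^{-1}\log t_1\le1/2$, so the denominator is at least
$1/2$ for $\tau\ge0$. Therefore $p$ extends to $[0,\infty)$, with
$|p|\le\sqrt2\,a\le10Bt_1^{\mu-1}$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SecProof}

We first establish the a priori estimate. For the local solution $u$ and
$3t_0\le T<T^*$, put
$$
m(T)=\sup_{\cone_T}t|\pa u|^2.
$$

\begin{prp}\label{Apriori}
There is $\delta\in(0,1]$, independent of $\eps$ and $T$, such that
$m(T)\le\delta$ implies
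\begin{equation}\label{Weak}
|u|_2\le C\eps\,t^{\mu-(1/2)}\quad\text{in }\cone_T
\end{equation}
and $m(T)\le C\eps^2$.
\end{prp}

\begin{proof}
{\bf Step 1: The weighted estimate.}
Let
$$
E=\nm{|u|_4}+\nm{(t-r)|\pa u|_4}.
$$
At $t=t_0$ the equation expresses all derivatives of $u$ through the data, so
those of order at most five are $O(\eps)$. We apply Lemma~\ref{LemL2} to
$\Gamma^Iu$ for $|I|\le4$, and use \eqref{Comm} and \eqref{ConeMos}:
$$
E\le C\eps+C\nm{\rho\,|F(\pa u)|_4}\le C\eps+C\delta E.
$$
We fix $\delta\le1$ so that the last term is at most $E/2$. Then $E\le C\eps$,
and \eqref{Weak} follows from \eqref{ConeSob}.
\medskip

{\bf Step 2: Integration along the rays.}
By \eqref{Good} and \eqref{Weak},
\begin{equation}\label{Interior}
|\pa u|\le C\eps\,t^{\mu-(1/2)}(t-r)^{-1}\quad\text{in }\cone_T.
\end{equation}
In particular $t^{1/2}|\pa u|\le C\eps$ for $r\le t/2$. The remaining part
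$t/2\le r\le t-1$ of the support of $u$ is covered by the rays
$$
x=(t-q)\omega,\qquad t_q\le t\le T,
$$
where $q\ge1$, $\omega\in\Sph^1$ and $t_q=\max\{t_0,2q\}$. Note that
$t_q\simeq q$. We claim that
$$
V_{q,\omega}(t)=U\bigl(t,(t-q)\omega\bigr)
$$
satisfies the hypotheses of Lemma~\ref{LemODE} with initial time $t_q$,
$K=F(\hat\omega)$ and $B=C\eps$, uniformly in $q$ and $\omega$. Indeed,
$V_{q,\omega}'=\pa_+U$ along the ray, so \eqref{Profile} and \eqref{Weak} give
$|H(t)|\le C\eps t^{\mu-2}$. From \eqref{Interior} we get
$|V_{q,\omega}(t_q)|\le C\eps t_q^{\mu}/q\le C\eps t_q^{\mu-1}$, and
$\realpart K\ge0$ is \eqref{Agemi}. Part (i) of the lemma now shows that
$|U|\le C\eps$ on all these rays. By \eqref{Lead} and \eqref{Weak}, we have
$t^{1/2}|\pa u|\le C\eps$ there as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\eps$ be small. The function $m$ is continuous on $[3t_0,T^*)$, and
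$m(3t_0)\le\delta$. By Proposition~\ref{Apriori}, it takes no value in
$(\delta/2,\delta]$. Hence $m\le\delta/2$ on $[3t_0,T^*)$. Thus $\pa u$ is
bounded and $T^*=\infty$, and all the estimates above hold for $t\ge t_0$.

For small $\eps$ we can now apply Lemma~\ref{LemODE} (ii) to every
$V_{q,\omega}$. It gives solutions $p_{q,\omega}$ of
$p'=-\frac12F(\hat\omega)|p|^2p$ with
\begin{equation}\label{pq}
|p_{q,\omega}(\tau)|\le C\eps q^{\mu-1},\qquad
|V_{q,\omega}(t)-p_{q,\omega}(\log t)|\le C\eps t^{\mu-1}
\end{equation}
for $q\ge1$, $\tau\ge0$ and $t\ge t_q$. Set $p_{q,\omega}=0$ for $q<1$. Then
\begin{equation}\label{Shifted}
\bigl|\pa u(t,x)-\hat\omega\,t^{-1/2}p_{t-r,\omega}(\log t)\bigr|
\le C\eps\,t^{\mu-(3/2)}
\end{equation}
for all $t\ge t_0$ and $x\in\R^2$. For $t/2\le r\le t-1$, this follows from
\eqref{Lead}, \eqref{Weak} and the second bound in \eqref{pq}. For $r<t/2$,
each of the two terms is $O(\eps t^{\mu-(3/2)})$, by \eqref{Interior} and the
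first bound in \eqref{pq}. For $r>t-1$, both terms vanish.

Finally we return to the original time variable, and define
$$
P(\tau,\sigma,\omega)=p_{t_0-\sigma,\omega}(\tau),\qquad
P_0(\sigma,\omega)=P(0,\sigma,\omega).
$$
Then \eqref{Limit} holds. We have $P=0$ for $\sigma>R$, and
$t_0-\sigma\simeq\jb{\sigma}$ for $\sigma\le R$, so \eqref{pq} gives
\eqref{Concl1}. In the original variable, \eqref{Shifted} says that
$\pa u(t,x)$ differs by $O(\eps(t+t_0)^{\mu-(3/2)})$ from the value at
$s=t+t_0$ of
$$
\hat\omega\,s^{-1/2}P(\log s,r-t,\omega).
$$
Since $|P|+|\pa_\tau P|\le C\eps$, the $s$-derivative of this expression is
$O(\eps s^{-3/2})$ for $s\ge1$. We may therefore replace $s=t+t_0$ by $s=t$:
$$
\bigl|\pa u(t,x)-\hat\omega\,t^{-1/2}P(\log t,r-t,\omega)\bigr|
\le C\eps\,t^{\mu-(3/2)},\qquad t\ge1.
$$
The left-hand side vanishes for $r>t+R$. For $r\le t+R$ we have
$\jb{t-r}\le Ct$, and so $t^{\mu}\le Ct^{4\mu}\jb{t-r}^{-3\mu}$. This proves
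\eqref{Concl2}.
\end{proof}

\section{Proof of Corollary~\ref{Decay}}\label{SecCor}

Here we follow \cite[Section 7]{KMuS}. Let
$c=\min_{\omega}\realpart F(\hat\omega)>0$. By \eqref{Limit} we have
$\pa_\tau|P|^2\le-c|P|^4$, so $|P|^2\le\min\{(c\tau)^{-1},|P_0|^2\}$. Since
$u=0$ for $r\ge t+R$, Theorem~\ref{Main} gives
$$
|\pa u(t,x)|^2\le
Ct^{-1}\min\bigl\{(\log t)^{-1},\ \eps^2\jb{t-r}^{2\mu-2}\bigr\},\qquad t\ge2.
$$
Integrating over $r\le t+R$ in polar coordinates, we obtain
$$
\int_{\R^2}|\pa u(t,x)|^2dx\le
C\int_0^\infty\min\bigl\{(\log t)^{-1},\ \eps^2\sigma^{2\mu-2}\bigr\}\,d\sigma.
$$
Splitting the last integral at $\sigma=(\eps^2\log t)^{1/(2-2\mu)}$ yields the
stated bound. \qed

\begin{thebibliography}{99}

\bibitem{AW} L.~Abbrescia and W.~W.~Y.~Wong,
\emph{Global versions of Gagliardo--Nirenberg--Sobolev inequality and
applications to wave and Klein--Gordon equations}, arXiv:1903.12129.

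\bibitem{GLS} V.~Georgiev, H.~Lindblad and C.~D.~Sogge,
\emph{Weighted Strichartz estimates and global existence for semilinear wave
equations}, Amer. J. Math. \textbf{119} (1997), 1291--1319.

\bibitem{God93} P.~Godin,
\emph{Lifespan of solutions of semilinear wave equations in two space
dimensions}, Comm. Partial Differential Equations \textbf{18} (1993), 895--916.

\bibitem{HV} P.~Hintz and A.~Vasy,
\emph{Stability of Minkowski space and polyhomogeneity of the metric},
Ann. PDE \textbf{6} (2020), Paper No.~2.

\bibitem{Hoe88} L.~H\"ormander,
\emph{$L^1$, $L^\infty$ estimates for the wave operator}, in: Analyse
math\'ematique et applications, Gauthier-Villars, 1988, 211--234.

\bibitem{Hoe97} L.~H\"ormander,
\emph{Lectures on Nonlinear Hyperbolic Differential Equations},
Springer, Berlin, 1997.

\bibitem{Hos08} A.~Hoshiga,
\emph{The existence of the global solutions to semilinear wave equations with a
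class of cubic nonlinearities in 2-dimensional space},
Hokkaido Math. J. \textbf{37} (2008), 669--688.

\bibitem{Joh87} F.~John,
\emph{Existence for large times of strict solutions of nonlinear wave equations
in three space dimensions for small initial data},
Comm. Pure Appl. Math. \textbf{40} (1987), 79--109.

\bibitem{Kat17} S.~Katayama,
\emph{Global Solutions and the Asymptotic Behavior for Nonlinear Wave Equations
with Small Initial Data}, MSJ Memoirs \textbf{36}, Math. Soc. Japan, Tokyo,
2017.

\bibitem{KMatoS} S.~Katayama, T.~Matoba and H.~Sunagawa,
\emph{Semilinear hyperbolic systems violating the null condition},
Math. Ann. \textbf{361} (2015), 275--312.

\bibitem{KMatsS} S.~Katayama, A.~Matsumura and H.~Sunagawa,
\emph{Energy decay for systems of semilinear wave equations with dissipative
structure in two space dimensions},
NoDEA Nonlinear Differential Equations Appl. \textbf{22} (2015), 601--628.

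\bibitem{KMuS} S.~Katayama, D.~Murotani and H.~Sunagawa,
\emph{The energy decay and asymptotics for a class of semilinear wave equations
in two space dimensions}, J. Evol. Equ. \textbf{12} (2012), 891--916;
arXiv:1111.4231.

\bibitem{Kla85} S.~Klainerman,
\emph{Uniform decay estimates and the Lorentz invariance of the classical wave
equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem{Kub07} H.~Kubo,
\emph{Asymptotic behavior of solutions to semilinear wave equations with
dissipative structure}, Discrete Contin. Dyn. Syst. (2007), suppl., 602--613.

\bibitem{Lai} N.-A.~Lai,
\emph{Weighted $L^2$--$L^2$ estimate for wave equation and its applications},
arXiv:1807.05109.

\bibitem{LYZ} N.-A.~Lai, S.~Yin and Y.~Zhou,
\emph{A Morawetz type energy estimate for wave equation in $\R^2$ and
application to elastic waves}, arXiv:2510.17180.

\bibitem{LZ} N.-A.~Lai and Y.~Zhou,
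\emph{An elementary proof of Strauss conjecture},
J. Funct. Anal. \textbf{267} (2014), 1364--1381.

\bibitem{Lin90} H.~Lindblad,
\emph{On the lifespan of solutions of nonlinear wave equations with small
initial data}, Comm. Pure Appl. Math. \textbf{43} (1990), 445--472.

\bibitem{Mor61} C.~S.~Morawetz,
\emph{The decay of solutions of the exterior initial-boundary value problem for
the wave equation}, Comm. Pure Appl. Math. \textbf{14} (1961), 561--568.

\bibitem{Mos66} J.~Moser,
\emph{A rapidly convergent iteration method and non-linear partial differential
equations.~I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

\bibitem{NS} Y.~Nishii and H.~Sunagawa,
\emph{On Agemi-type structural conditions for a system of semilinear wave
equations}, arXiv:1904.09083.

\bibitem{NST} Y.~Nishii, H.~Sunagawa and H.~Terashita,
\emph{Energy decay for small solutions to semilinear wave equations with weakly
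dissipative structure}, J. Math. Soc. Japan \textbf{73} (2021), 767--779.

\bibitem{Sog08} C.~D.~Sogge,
\emph{Lectures on Non-Linear Wave Equations}, 2nd ed.,
International Press, 2008.

\bibitem{Tat01} D.~Tataru,
\emph{Strichartz estimates in the hyperbolic space and global existence for the
semilinear wave equation}, Trans. Amer. Math. Soc. \textbf{353} (2001),
795--807.

\end{thebibliography}

\end{document}
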